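\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\thick}{thick}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem*{conjecture}{Conjecture}
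\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Borisov--Wang conjecture for splitting fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14M25, 16E35, 18G80}

\begin{document}

\begin{abstract}
Borisov and Wang conjectured that a strong exceptional collection of line bundles on a toric Fano stack is full as soon as its length equals the rank of the Grothendieck group. They proved this in Picard rank at most two. We prove it in every Picard rank, and without the Fano assumption, for all stacks whose primitive collections are pairwise disjoint. This class contains the stacks of Picard rank at most two, all products of weighted projective spaces and all generalized Bott towers. We also show that the property passes from any toric stack to the split projective bundles over it. One step of the proof is phrased in terms of the reducing sets which Rundsveen and Vaso introduced to construct silting complexes over Nakayama algebras. For arbitrary fans the conjecture remains open.
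\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}
A tilting object must have no self-extensions and must generate. The first condition can usually be decided by a computation. The second is harder to verify, and one would like to replace it by counting indecomposable summands. This problem has been studied both for algebras and for varieties.

\subsubsection*{Counting summands.}
Let $\Lambda$ be a finite-dimensional algebra with $n$ simple modules. A partial tilting module of projective dimension at most one is tilting when it has $n$ nonisomorphic indecomposable summands \cite{Bon}, and the same count detects $2$-term silting complexes \cite{AIR}. There is no such criterion for longer complexes \cite{Kra,Kal}, nor for modules of higher projective dimension \cite{CT}. Positive results must therefore concern special objects. Rundsveen and Vaso \cite{RV} obtained one for the complexes attached to $\tau_d$-rigid pairs over linear Nakayama algebras. They first show that having $n$ summands forces a combinatorial structure. They then use this structure to recover the missing projective modules one at a time, each from a complex whose other terms are already known. The data which make this possible are called a \emph{reducing set}.

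\subsubsection*{Exceptional collections.}
An exceptional collection on a smooth proper variety or stack $X$ has \emph{maximal length} if it has $\rk K_0(X)$ members. Kuznetsov conjectured that such a collection is full whenever $X$ has some full exceptional collection \cite[Conjecture 1.10]{Kuz}, and Kuznetsov and Polishchuk made the corresponding conjecture for homogeneous varieties \cite{KP}. The statement holds for del Pezzo surfaces, see \cite{Pir}. Krah showed that it fails, even for line bundles, on the blow-up of $\PP^2$ in ten general points \cite{Kra}.

\subsubsection*{Line bundles on toric stacks.}
The problem studied here is the following.

\begin{conjecture}[{Borisov--Wang \cite[Conjecture 1.1]{BW}}]
On a Fano toric Deligne--Mumford stack, every strong exceptional collection of line bundles of maximal length is full.
\end{conjecture}

Borisov and Wang proved the conjecture in Picard rank one and two. Altmann and Witt treated smooth projective toric varieties of Picard rank two, assuming neither that the variety is Fano nor that the collection is strong \cite{AW}; earlier cases are in \cite{LYY,Lee}. Altmann and Altmann studied the products $(\PP^1)^r$ and proved fullness for $r=3$, again without assuming strongness \cite{AA}. Outside the toric setting, Yang has recently treated the flag varieties $\mathrm{Fl}(1,\ell;\ell+1)$, which also have Picard rank two \cite{Yan}. To our knowledge the conjecture was not known for any family of unbounded Picard rank, and in particular not for $(\PP^1)^r$ with $r\geq 4$.

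\subsubsection*{Motivation.}
The proofs in \cite{BW,AW,AA} produce new line bundles from old ones by means of Koszul complexes. This is close in spirit to the use of reducing sets, but it requires control over the position of the collection in a Picard group of rank two or three. We look instead for an argument which does not depend on such control.

\subsection{This paper}
A \emph{primitive collection} of a simplicial fan is a minimal set of rays which does not span a cone. Following Batyrev \cite{Bat}, we call a complete simplicial fan \emph{splitting} if its primitive collections $P_1,\ldots,P_r$ are pairwise disjoint. The number $r$ is then the Picard rank.

Every fan of Picard rank at most two is splitting, and products of splitting fans are splitting. The smooth varieties with splitting fans are the generalized Bott towers, that is, the iterated projectivizations of sums of line bundles \cite{Bat}. All of these carry full strong exceptional collections of line bundles \cite{CM}. A stack with a splitting fan need not be a tower, see Example \ref{ex:cyclic}.

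\subsubsection*{Splitting fans}
Let $\omega_j\in\Pic X$ be the sum of the toric divisors indexed by $P_j$. Our main result is the following.

\begin{theoremIntro}[Theorem \ref{thm:splitting}]\label{thm:A}
Let $X$ be a smooth proper toric Deligne--Mumford stack with a splitting fan, and let $\cL$ be a strong exceptional collection of line bundles on $X$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\cL$ is full.
\item $\abs{\cL}=\rk K_0(X)$.
\item $\cL$ is a system of representatives for $\Pic X/\langle\omega_1,\ldots,\omega_r\rangle$.
\end{enumerate}
\end{theoremIntro}

For $r\leq 2$ this removes the Fano assumption from the theorem of Borisov and Wang. For products of projective spaces it proves the conjecture of Kuznetsov and Polishchuk for strong collections of line bundles, with any number of factors (Corollary \ref{cor:products}).

\subsubsection*{Projective bundles}
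The inductive step of the proof needs only one primitive collection to be disjoint from the others. It therefore reaches fans which are not splitting. Say that $X$ has \emph{property} (F) if every strong exceptional collection of line bundles of maximal length on $X$ is full.

\begin{theoremIntro}[Theorem \ref{thm:bundles}]\label{thm:B}
Let $Y$ be a smooth proper toric Deligne--Mumford stack with property \textup{(F)}, and let $E$ be a nonzero direct sum of line bundles on $Y$. Then $\PP_Y(E)$ has property \textup{(F)}.
\end{theoremIntro}

\subsubsection*{The method}
Our outline resembles that of \cite[Sections 3 and 5]{RV}: translate the vanishing of extensions into inequalities, see what a maximal count forces, and deduce generation by an induction, which we phrase in terms of a reducing set. The main point is the choice of the objects to be reduced. We cut the collection into slices, which are full collections for a smaller fan, and show that the slices define a nested family of semiorthogonal decompositions. The objects we reduce are the truncations of one fixed line bundle with respect to this family. They are in general not line bundles, but the Koszul complexes always form a reducing set for them.

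We do not prove the conjecture for all fans, and our proof uses strongness. Both restrictions are discussed in Section \ref{sec:summary}.

\subsection{Structure}
Section \ref{sec:prelim} recalls reducing sets and the facts we need about toric stacks. Section \ref{sec:rigid} translates strong exceptional collections into sets of lattice points and carries out the count. Section \ref{sec:thick} contains the inductive step. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:full}, and Section \ref{sec:summary} describes what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We work over $\CC$. Let $V$ be a finite set. For $a,b\in\ZZ^V$ we write $a\leq b$ if $a_i\leq b_i$ for all $i$, and $a\ll b$ if $a_i<b_i$ for all $i$. The indicator vector of $S\subseteq V$ is denoted by $e_S$.

We write $\thick(-)$ for the thick closure in a triangulated category. A sequence $E_1,\ldots,E_N$ is an \emph{exceptional collection} if $\RHom(E_i,E_i)=\CC$ and $\RHom(E_j,E_i)=0$ for $j>i$. It is \emph{strong} if every $\RHom(E_i,E_j)$ is concentrated in degree zero, and \emph{full} if its thick closure is the whole category. The classes of the $E_i$ are linearly independent in $K_0$, and they form a basis if the collection is full.

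The following fact is standard.

\begin{lemma}\label{lem:sod}
Let $\cA$ and $\cC$ be thick subcategories of an idempotent complete triangulated category with $\Hom(\cC,\cA)=0$. Every $F\in\thick(\cA,\cC)$ fits into a functorial triangle $C\to F\to A\to C[1]$ with $C\in\cC$ and $A\in\cA$. Inside $\thick(\cA,\cC)$ we have $\cA=\cC^\perp$ and $\cC={}^\perp\cA$. The functor $F\mapsto A$ is left adjoint to the inclusion of $\cA$, and $F\mapsto C$ is right adjoint to the inclusion of $\cC$.
\end{lemma}

\begin{proof}
The objects admitting such a triangle form a triangulated subcategory. On it the triangle is functorial, because $\Hom(\cC,\cA)=0$. An idempotent of $F$ therefore extends to an idempotent of the triangle, so this subcategory is thick. The other claims follow by applying $\Hom$ to the triangle.
\end{proof}

\subsection{Reducing sets}
We use the notion of \cite[Section 5.2]{RV} in the following equivalent form.

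\begin{definition}
Let $\Gamma$ be a finite set. A set $\Psi$ of subsets of $\Gamma$ is a \emph{reducing set} of $\Gamma$ if the elements of $\Gamma$ can be listed as $\gamma_1,\ldots,\gamma_k$ so that for each $i$ there is $\chi\in\Psi$ with $\gamma_i\in\chi\subseteq\{\gamma_1,\ldots,\gamma_i\}$.
\end{definition}

The next lemma is the generation argument of \cite{RV}, stated for arbitrary objects in place of projective modules.

\begin{lemma}\label{lem:reducing}
Let $\cT$ be a thick subcategory, let $(Z_\gamma)_{\gamma\in\Gamma}$ be objects and let $\Psi$ be a reducing set of $\Gamma$. Assume that
\[
Z_\gamma\in\thick\bigl(\cT,\ Z_\delta\mid \delta\in\chi\setminus\{\gamma\}\bigr)
\qquad\text{whenever }\gamma\in\chi\in\Psi .
\]
Then $Z_\gamma\in\cT$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
If $Z_{\gamma_1},\ldots,Z_{\gamma_{i-1}}$ lie in $\cT$, then so does $Z_{\gamma_i}$, by the assumption applied to a set $\chi$ as in the definition.
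\end{proof}

\subsection{Toric stacks}\label{subsec:toric}
Our references are \cite{BCS,BHo,BHu}. Let $\Sigma$ be a complete simplicial fan in $\mathbb{R}^n$ with rays indexed by $V$, and choose a nonzero vector $v_i\in\ZZ^n$ on each ray. The subsets of $V$ which span cones form a simplicial sphere $\Delta$, whose minimal non-faces are the primitive collections. Set
\[
M=\{(\mu(v_i))_{i\in V}\mid \mu\in\Hom(\ZZ^n,\ZZ)\}\subseteq\ZZ^V,
\qquad
U_\Delta=\bigl\{x\in\CC^V \bigm| \{i\mid x_i=0\}\in\Delta\bigr\}.
\]
By a \emph{toric stack} we always mean the quotient $X=[U_\Delta/\Hom(\ZZ^V/M,\Gm)]$ attached to such data. It is a smooth proper Deligne--Mumford stack. It is \emph{Fano} if the $v_i$ are the vertices of a simplicial polytope with face fan $\Sigma$.

We have $\Pic X=\ZZ^V/M$, and we write $\cO_X(a)$ for the line bundle given by $a\in\ZZ^V$. The line bundles generate $\Db(X)$. The rank of the Grothendieck group is
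\begin{equation}\label{eq:rank}
\rk K_0(X)=\sum_{\sigma}\ \abs{\det(v_i\mid i\in\sigma)},
\end{equation}
where $\sigma$ runs over the maximal faces of $\Delta$.

The cohomology of $U_\Delta$ is graded by $\ZZ^V$. For $c\in\ZZ^V$ let $\Delta_c$ be the subcomplex induced on $\{i\mid c_i<0\}$. Then, see \cite{EMS,BHu},
\begin{equation}\label{eq:cohomology}
H^p(U_\Delta,\cO)_c\cong\widetilde H^{p-1}(\Delta_c,\CC),
\qquad
H^p(X,\cO_X(a))=\bigoplus_{c\in a+M}H^p(U_\Delta,\cO)_c .
\end{equation}

It is convenient to work equivariantly for the whole torus $\Gm^V$. Each $a\in\ZZ^V$ gives a line bundle $\cO(a)$ on $[U_\Delta/\Gm^V]$, and
\[
\Ext^p(\cO(a),\cO(b))=H^p(U_\Delta,\cO)_{b-a}.
\]
We denote by $\cD(\Delta)$ the thick closure of these line bundles in the derived category of quasi-coherent sheaves on $[U_\Delta/\Gm^V]$. It is idempotent complete and depends only on $\Delta$. We allow $V=\varnothing$, in which case $\cD(\Delta)=\Db(\CC)$. Restricting the group action gives an exact functor $q^*\colon\cD(\Delta)\to\Db(X)$ with $q^*\cO(a)=\cO_X(a)$, and the weight decomposition gives
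\begin{equation}\label{eq:weights}
\RHom_X(\cO_X(a),q^*F)=\bigoplus_{b\in a+M}\RHom(\cO(b),F).
\end{equation}

\section{Rigid sets of lattice points}\label{sec:rigid}

\subsubsection*{Aim.}
We replace a collection of line bundles by its preimage in $\ZZ^V$ and express its properties without reference to $M$. This will allow an induction on $\Delta$ alone. We then determine what maximal length means when the fan is splitting.

\subsection{From line bundles to lattice points}

\begin{definition}\label{def:rigid}
A vector $c\in\ZZ^V$ is \emph{active} if $H^*(U_\Delta,\cO)_c\neq0$. A subset $T\subseteq\ZZ^V$
\begin{enumerate}[(a)]
\item is \emph{rigid} if $a\leq b$ for all $a,b\in T$ such that $b-a$ is active,
\item is \emph{locally finite} if for each $c\in\ZZ^V$ there are only finitely many $a\in T$ such that $c-a$ or $a-c$ is active,
\item \emph{generates} if $\thick(\cO(a)\mid a\in T)=\cD(\Delta)$.
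\end{enumerate}
\end{definition}

Thus $\RHom(\cO(a),\cO(b))\neq0$ exactly when $b-a$ is active. By \eqref{eq:cohomology}, a vector $c\geq0$ is active and contributes only to $H^0$. Any other active vector contributes only to higher cohomology.

\begin{lemma}\label{lem:translation}
Let $X$ be a toric stack, let $\cL\subseteq\Pic X$ be finite and let $T\subseteq\ZZ^V$ be its preimage.
\begin{enumerate}[(a)]
\item $T$ is locally finite.
\item $\cL$ can be ordered as a strong exceptional collection if and only if $T$ is rigid.
\item In the situation of \textup{(b)}, $\cL$ is full if and only if $T$ generates.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The total cohomology of a line bundle on $X$ is finite-dimensional. By \eqref{eq:cohomology}, each coset of $M$ therefore contains only finitely many active vectors. The set $T$ is a finite union of cosets.

(b) By \eqref{eq:cohomology}, $T$ is rigid if and only if there are no higher extensions between members of $\cL$. Nonzero maps between line bundles have nonzero composition, and $H^0(X,\cO_X)=\CC$. So the relation $\Hom(L,L')\neq0$ is a partial order on $\cL$, and we may order $\cL$ by any linear extension.

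(c) If $T$ generates, then applying $q^*$ shows that $\thick(\cL)$ contains all line bundles. Hence $\cL$ is full.

Conversely, let $\cL=(L_1,\ldots,L_N)$ be full and let $T_i\subseteq T$ be the preimage of $L_i$. By \eqref{eq:weights}, the objects $\cO(a)$ with $a\in T_i$ are exceptional and pairwise orthogonal, and $\RHom(\cO(a),\cO(b))=0$ for $a\in T_j$, $b\in T_i$ and $j>i$. Let $F\in\cD(\Delta)$. Put $F_N=F$ and define $F_{i-1}$ as the cone of the evaluation map
\[
\bigoplus_{a\in T_i}\RHom(\cO(a),F_i)\otimes\cO(a)\longrightarrow F_i .
\]
The sum is finite by (a), since $F_i$ is built from finitely many line bundles. By descending induction, $\RHom(\cO(a),F_i)=0$ for $a\in T_j$ with $j>i$. So \eqref{eq:weights} shows that $q^*F_0$ is right orthogonal to $\cL$, and hence $q^*F_0=0$. Using \eqref{eq:weights} again, $F_0$ is right orthogonal to every $\cO(a)$. Therefore $F_0=0$ and $F\in\thick(\cO(a)\mid a\in T)$.
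\end{proof}

For a set $P$ with $\abs{P}\geq2$, let $\partial P$ be the complex of proper subsets of $P$. We write $*$ for the join of simplicial complexes.

\begin{lemma}\label{lem:active}
\begin{enumerate}[(a)]
\item A vector $u\in\ZZ^P$ is active for $\partial P$ if and only if $u\geq0$ or $u\ll0$. In particular, every integer multiple of $e_P$ is active.
\item A vector $(c_1,c_2)$ is active for $\Delta_1*\Delta_2$ if and only if $c_1$ is active for $\Delta_1$ and $c_2$ is active for $\Delta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty proper subset of $P$ induces a simplex in $\partial P$, and $\partial P$ itself is a sphere. So (a) follows from \eqref{eq:cohomology}. Part (b) is the K\"unneth formula for $U_{\Delta_1*\Delta_2}=U_{\Delta_1}\times U_{\Delta_2}$.
\end{proof}

\subsection{Collections of maximal length}\label{subsec:count}
Assume in this subsection that the fan is splitting. Every vertex lies in a primitive collection, because the sphere $\Delta$ is not a cone. Hence
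\[
V=P_1\sqcup\cdots\sqcup P_r,\qquad \Delta=\partial P_1*\cdots*\partial P_r,\qquad n=\abs{V}-r .
\]
Let $\Omega\subseteq\ZZ^V$ be the subgroup generated by $e_{P_1},\ldots,e_{P_r}$. The class of $e_{P_j}$ in $\Pic X$ is $\omega_j$, so
\[
H\coloneqq\Pic X/\langle\omega_1,\ldots,\omega_r\rangle=\ZZ^V/(M+\Omega).
\]

\begin{lemma}\label{lem:order}
The group $H$ is finite of order $\rk K_0(X)$.
\end{lemma}

\begin{proof}
Choose $i_j\in P_j$ for each $j$. The functions $c\mapsto c_i-c_{i_j}$, for $i\in P_j\setminus\{i_j\}$, identify $\ZZ^V/\Omega$ with $\ZZ^n$. So $H$ is the cokernel of the square matrix with rows $v_i-v_{i_j}$, and we compute its determinant.

For vectors $z_0,\ldots,z_s$ one has
\[
(z_1-z_0)\wedge\cdots\wedge(z_s-z_0)=\sum_{k=0}^s(-1)^k z_0\wedge\cdots\wedge\widehat{z_k}\wedge\cdots\wedge z_s .
\]
We apply this to each $P_j$. The determinant becomes $\sum_\sigma\varepsilon_\sigma\det(v_i\mid i\in\sigma)$, where $\sum_\sigma\varepsilon_\sigma\sigma$ is a fundamental cycle of $\Delta$.

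Two adjacent maximal faces $\tau\cup\{i\}$ and $\tau\cup\{i'\}$ occur in this cycle as $\pm([\tau,i]-[\tau,i'])$. Since $\Sigma$ is a fan, $v_i$ and $v_{i'}$ lie on opposite sides of the hyperplane spanned by $\tau$. The two corresponding terms of the sum therefore have the same sign. Any two maximal faces are joined by a chain of adjacent ones, so all terms have the same sign. The claim now follows from \eqref{eq:rank}.
\end{proof}

\begin{proposition}\label{prop:count}
Let $\cL$ be a strong exceptional collection of line bundles on $X$. The map $\cL\to H$ is injective. It is bijective if and only if $\cL$ has maximal length.
\end{proposition}

\begin{proof}
Two members of $\cL$ with the same image have lifts $a,b\in\ZZ^V$ with $b-a\in\Omega$. By Lemma \ref{lem:active}, both $b-a$ and $a-b$ are active. Rigidity gives $a\leq b\leq a$, so the map is injective. The second claim follows from Lemma \ref{lem:order}.
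\end{proof}

For $(\PP^1)^r$ the map $\cL\to H$ is reduction modulo $2$; compare \cite{AA,AW}.

\section{The thick closure of a rigid set}\label{sec:thick}

\subsubsection*{Aim.}
In this section $\Delta=\partial P*\Delta'$, where $\Delta'$ is the complex of any complete simplicial fan and has a possibly empty vertex set $V'$. We fix a rigid and locally finite set $T\subseteq\ZZ^P\times\ZZ^{V'}$, and we reduce the question of whether $T$ generates to the same question for $\Delta'$.

\subsubsection*{Slices.}
We call the $\ZZ^P$-component of a vector its \emph{level}. A slice collects the points of $T$ whose levels lie on a line in the direction $e_P$. Cutting a slice at some level gives a semiorthogonal decomposition of $\cD(\Delta')$. In Section \ref{subsec:slices} we show that these decompositions are nested, even when they come from different slices.

\subsubsection*{Remainders.}
A line bundle at level $w$ then breaks into three parts. The middle part is generated by the points of $T$ at level $w$, and we call the other two its remainders. In Section \ref{subsec:remainders} we recover the lower remainders in increasing order of level, and the upper ones in decreasing order.

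\subsection{Slices and their decompositions}\label{subsec:slices}
Write $\omega=e_P\in\ZZ^P$. For $u\in\ZZ^P$ set
\[
B_u=\{a'\in\ZZ^{V'}\mid (u,a')\in T\},\qquad T_u=\bigcup_{t\in\ZZ}B_{u+t\omega}.
\]
We call $T_u$ the \emph{slice} of $T$ through $u$.

\begin{lemma}\label{lem:slices}
The union defining $T_u$ is disjoint, and $T_u$ is rigid and locally finite for $\Delta'$.
\end{lemma}

\begin{proof}
Let $a=(u+s\omega,a')$ and $b=(u+t\omega,b')$ lie in $T$, and assume that $b'-a'$ is active. Then $b-a$ is active by Lemma \ref{lem:active}, so $s\leq t$ and $a'\leq b'$. This proves rigidity. If $a'=b'$, we may exchange $a$ and $b$ and obtain $s=t$, which proves disjointness.

Similarly, if $\pm(c'-a')$ is active, then so is $\pm((u,c')-a)$. Hence local finiteness passes from $T$ to $T_u$.
\end{proof}

We define three thick subcategories of $\cD(\Delta')$:
\begin{gather*}
\cB_u=\thick(\cO(a')\mid a'\in B_u),\\
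\cA_u=\thick(\cB_{u-t\omega}\mid t\geq0),\qquad
\cC_u=\thick(\cB_{u+t\omega}\mid t\geq1).
\end{gather*}

\begin{lemma}\label{lem:orthogonal}
If $u\leq w$, then $\Hom(\cC_w,\cA_u)=0$.
\end{lemma}

\begin{proof}
Let $a=(w+t\omega,a')$ and $b=(u-s\omega,b')$ lie in $T$, with $t\geq1$ and $s\geq0$. The level of $b-a$ is $\ll0$, so it is active for $\partial P$. If $b'-a'$ were active, then $b-a$ would be active although $a\not\leq b$. This contradicts rigidity. Hence $\RHom(\cO(a'),\cO(b'))=0$.
\end{proof}

For the rest of the section we assume that \emph{every slice $T_u$ generates}. Then $\thick(\cA_u,\cC_u)=\cD(\Delta')$. By Lemmas \ref{lem:sod} and \ref{lem:orthogonal}, each $F\in\cD(\Delta')$ has a triangle
\begin{equation}\label{eq:truncation}
F^{>u}\longrightarrow F\longrightarrow F^{\leq u}\longrightarrow F^{>u}[1],
\qquad F^{>u}\in\cC_u,\quad F^{\leq u}\in\cA_u ,
\end{equation}
and moreover
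\begin{equation}\label{eq:perp}
\cA_u=\cC_u^\perp,\qquad \cC_u={}^\perp\cA_u .
\end{equation}

\begin{lemma}\label{lem:nested}
Let $u,w\in\ZZ^P$ and $F\in\cD(\Delta')$.
\begin{enumerate}[(a)]
\item If $u\leq w$, then $\cA_u\subseteq\cA_w$ and $\cC_w\subseteq\cC_u$.
\item If $u\leq w$, then $(F^{\leq w})^{\leq u}\cong F^{\leq u}$ and $(F^{>u})^{>w}\cong F^{>w}$.
\item If $F\in\cA_w$, then $F^{>w-\omega}\in\cB_w$.
\item If $F\in\cC_{w-\omega}$, then $F^{\leq w}\in\cB_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:orthogonal} and \eqref{eq:perp} give $\cA_u\subseteq\cC_w^\perp=\cA_w$ and $\cC_w\subseteq{}^\perp\cA_u=\cC_u$.

(b) The truncations are adjoint to the inclusions. By (a), both $(F^{\leq w})^{\leq u}$ and $F^{\leq u}$ represent the functor $\Hom(F,-)$ on $\cA_u$. Likewise both $(F^{>u})^{>w}$ and $F^{>w}$ represent $\Hom(-,F)$ on $\cC_w$.

(c) We have $\cA_w=\thick(\cA_{w-\omega},\cB_w)$ and $\cB_w\subseteq\cC_{w-\omega}$. Lemma \ref{lem:sod} gives a triangle $B\to F\to A\to B[1]$ with $B\in\cB_w$ and $A\in\cA_{w-\omega}$. By uniqueness, this is the triangle \eqref{eq:truncation} at level $w-\omega$.

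(d) We have $\cC_{w-\omega}=\thick(\cB_w,\cC_w)$ and $\cB_w\subseteq\cA_w$. Lemma \ref{lem:sod} gives a triangle $C\to F\to B\to C[1]$ with $C\in\cC_w$ and $B\in\cB_w$. This is the triangle \eqref{eq:truncation} at level $w$.
\end{proof}

\subsection{Reducing the remainders}\label{subsec:remainders}
Let $\cT=\thick(\cO(a)\mid a\in T)\subseteq\cD(\Delta)$. The external tensor product
\[
\boxtimes\colon\cD(\partial P)\times\cD(\Delta')\to\cD(\Delta)
\]
is exact in each variable, and $\cO(w)\boxtimes\cO(a')=\cO(w,a')$. Hence
\begin{equation}\label{eq:middle}
\cO(w)\boxtimes\cB_w\subseteq\cT\qquad\text{for all }w\in\ZZ^P .
\end{equation}
Fix $c'\in\ZZ^{V'}$ and put $F=\cO(c')$. The \emph{lower} and \emph{upper remainders} of $F$ at level $w$ are
\[
Z^-_w=\cO(w)\boxtimes F^{\leq w-\omega},\qquad Z^+_w=\cO(w)\boxtimes F^{>w}.
\]

\begin{lemma}\label{lem:three parts}
We have $\cO(w,c')\in\thick(\cT,Z_w^-,Z_w^+)$.
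\end{lemma}

\begin{proof}
The object $F$ is an extension of $F^{\leq w}$ by $F^{>w}$. By Lemma \ref{lem:nested}(b) and (c), $F^{\leq w}$ is an extension of $F^{\leq w-\omega}$ by an object of $\cB_w$. Now apply $\cO(w)\boxtimes-$ and use \eqref{eq:middle}.
\end{proof}

The truncation in a remainder changes with the level. The next lemma shows that, modulo $\cT$, the remainders nevertheless satisfy the Koszul relations.

\begin{lemma}\label{lem:koszul}
Let $u\in\ZZ^P$. In each of the two families
\[
(Z^-_{u-e_S})_{S\subseteq P}\qquad\text{and}\qquad (Z^+_{u+e_S})_{S\subseteq P},
\]
every member lies in the thick closure of $\cT$ and the other members.
\end{lemma}

\begin{proof}
The coordinates $x_i$ with $i\in P$ have no common zero on $U_{\partial P}$. So their Koszul complex
\[
0\to\cO(u-\omega)\to\cdots\to\bigoplus_{\abs{S}=p}\cO(u-e_S)\to\cdots\to\cO(u)\to0
\]
is exact, and each $\cO(u-e_S)$ lies in the thick closure of the others. For any $G\in\cD(\Delta')$ the family $(\cO(u-e_S)\boxtimes G)_{S\subseteq P}$ inherits this property. Replacing $u$ by $u+\omega$, so does the family $(\cO(u+e_S)\boxtimes G)_{S\subseteq P}$.

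For the lower remainders take $G=F^{\leq u-\omega}$, and let $w=u-e_S$. Since $u-\omega\leq w$, Lemma \ref{lem:nested}(a) gives $G\in\cA_w$, and then $G^{>w-\omega}\in\cB_w$ by Lemma \ref{lem:nested}(c). Since $w-\omega\leq u-\omega$, Lemma \ref{lem:nested}(b) gives $G^{\leq w-\omega}\cong F^{\leq w-\omega}$. By \eqref{eq:truncation} and \eqref{eq:middle} there is thus a morphism $\cO(w)\boxtimes G\to Z_w^-$ whose cone lies in $\cT$. This proves the claim for the first family.

For the upper remainders take $G=F^{>u}$, and let $w=u+e_S$. Since $w-\omega\leq u$, we have $G\in\cC_{w-\omega}$, and then $G^{\leq w}\in\cB_w$ by Lemma \ref{lem:nested}(d). Since $u\leq w$, we have $G^{>w}\cong F^{>w}$. So there is a morphism $Z_w^+\to\cO(w)\boxtimes G$ whose cone lies in $\cT$. This proves the claim for the second family.
\end{proof}

The levels occurring in $T$ need not be bounded in any direction. Local finiteness is what gives the reduction a place to start.

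\begin{lemma}\label{lem:finite}
For every $z\in\ZZ^P$, the sets
\[
\Gamma^-=\{w\leq z\mid Z_w^-\neq0\}\qquad\text{and}\qquad\Gamma^+=\{w\geq z\mid Z_w^+\neq0\}
\]
are finite.
\end{lemma}

\begin{proof}
Let $w\in\Gamma^-$. Then $F\notin\cC_{w-\omega}={}^\perp\cA_{w-\omega}$. So there is $a=(u,a')\in T$ such that $u=w-t\omega$ for some $t\geq1$ and $a'-c'$ is active. As $u\ll z$, the vector $a-(z,c')$ is active. Local finiteness leaves finitely many possibilities for $a$, and for each of them only finitely many $w$ satisfy $u\leq w\leq z$.

Let $w\in\Gamma^+$. Then $F\notin\cA_w=\cC_w^\perp$. So there is $a=(u,a')\in T$ such that $u=w+t\omega$ for some $t\geq1$ and $c'-a'$ is active. As $z\ll u$, the vector $(z,c')-a$ is active. We conclude in the same way, using $z\leq w\leq u$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $\Delta=\partial P*\Delta'$, and let $T$ be rigid and locally finite. If every slice of $T$ generates, then $T$ generates.
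\end{proposition}

\begin{proof}
Let $(z,c')\in\ZZ^P\times\ZZ^{V'}$. Form the remainders of $F=\cO(c')$ and the finite sets $\Gamma^\pm$ of Lemma \ref{lem:finite}. For $u\in\Gamma^-$ put
\[
\chi_u=\{u-e_S\mid S\subseteq P\}\cap\Gamma^- .
\]
Then $u\in\chi_u$, and every other element of $\chi_u$ has a smaller coordinate sum. Listing $\Gamma^-$ by increasing coordinate sum shows that $\{\chi_u\mid u\in\Gamma^-\}$ is a reducing set of $\Gamma^-$.

We have $u-e_S\leq z$, so $Z^-_{u-e_S}=0$ whenever $u-e_S\notin\chi_u$. Lemma \ref{lem:koszul} therefore verifies the assumption of Lemma \ref{lem:reducing}, and $Z_w^-\in\cT$ for all $w\in\Gamma^-$. Either $z\in\Gamma^-$ or $Z_z^-=0$, so $Z_z^-\in\cT$.

In the same way, the sets $\{u+e_S\mid S\subseteq P\}\cap\Gamma^+$ with $u\in\Gamma^+$ form a reducing set of $\Gamma^+$, now listed by decreasing coordinate sum. Hence $Z_z^+\in\cT$. Lemma \ref{lem:three parts} gives $\cO(z,c')\in\cT$. As $(z,c')$ was arbitrary, $T$ generates.
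\end{proof}

\section{Fullness of collections of maximal length}\label{sec:full}

\subsubsection*{Aim.}
We now prove Theorems \ref{thm:A} and \ref{thm:B}. In both cases maximal length forces every slice to be as large as possible, and Proposition \ref{prop:step} then applies.

\subsection{Splitting fans}
We keep the notation $\Omega$ from Section \ref{subsec:count}.

\begin{proposition}\label{prop:abstract}
Let $\Delta=\partial P_1*\cdots*\partial P_r$ with $r\geq0$. If $T\subseteq\ZZ^V$ is rigid and locally finite, and $T+\Omega=\ZZ^V$, then $T$ generates.
\end{proposition}

\begin{proof}
We use induction on $r$. If $r=0$, then $T=\ZZ^V=\{0\}$ and there is nothing to show.

Let $r\geq1$. Put $P=P_1$ and $\Delta'=\partial P_2*\cdots*\partial P_r$, and write $\Omega=\ZZ e_P\times\Omega'$. Each slice $T_u$ is rigid and locally finite by Lemma \ref{lem:slices}. For any $c'\in\ZZ^{V'}$ the coset $(u,c')+\Omega$ meets $T$, which means that $c'+\Omega'$ meets $T_u$. So $T_u+\Omega'=\ZZ^{V'}$, and $T_u$ generates by the induction hypothesis. Proposition \ref{prop:step} shows that $T$ generates.
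\end{proof}

\begin{theorem}\label{thm:splitting}
Let $X$ be a toric stack with a splitting fan, and let $\cL$ be a strong exceptional collection of line bundles on $X$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\cL$ is full.
\item $\abs{\cL}=\rk K_0(X)$.
\item The map $\cL\to\Pic X/\langle\omega_1,\ldots,\omega_r\rangle$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) implies (b): a full exceptional collection gives a basis of $K_0(X)$.

(b) implies (c): this is Proposition \ref{prop:count}.

(c) implies (a): the preimage $T\subseteq\ZZ^V$ of $\cL$ is rigid and locally finite by Lemma \ref{lem:translation}, and (c) gives $T+\Omega=\ZZ^V$. So $T$ generates by Proposition \ref{prop:abstract}, and $\cL$ is full by Lemma \ref{lem:translation}(c).
\end{proof}

\begin{corollary}\label{cor:products}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$, and let $\cL\subseteq\ZZ^r=\Pic X$ have $\prod_j(n_j+1)$ elements. Then $\cL$ is a full strong exceptional collection if and only if, for all $a,b\in\cL$, either $a\leq b$ or $1\leq a_j-b_j\leq n_j$ for some $j$.
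\end{corollary}

\begin{proof}
By the K\"unneth formula, the condition says that $\cO_X(b-a)$ has no higher cohomology. Now apply Theorem \ref{thm:splitting}.
\end{proof}

\begin{example}\label{ex:cube}
On $\PP^1\times(\PP^1\times\PP^1)$, consider the following eight line bundles, sorted by their degree on the first factor.
\[
\begin{array}{c|l}
\text{degree}&\text{line bundles on }\PP^1\times\PP^1\\ \hline
0&\cO(-1,0),\ \cO(0,-1)\\
1&\cO(-1,-1),\ \cO(-1,0),\ \cO(0,-1)\\
2&\cO,\ \cO(1,1)\\
3&\cO
\end{array}
\]
Every difference with an entry below $-1$ also has an entry equal to $-1$. So the collection is strong and full by Corollary \ref{cor:products}.

After forgetting the torus action there are two slices, formed by the even rows and by the odd rows. For $F=\cO(-1,-1)$ we find $F^{\leq0}=\cO(-1,0)^2\oplus\cO(0,-1)^2$, while $F^{>0}[1]$ is the cokernel of $F\to F^{\leq0}$, a bundle of rank three. So the remainders are not line bundles even in this small case.
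\end{example}

\begin{example}\label{ex:cyclic}
Let $r\geq3$, and take indices modulo $r$. Let $f_1,\ldots,f_r$ be the standard basis of $\ZZ^r$, and put $v_j=f_j$ and $v_j'=-2f_j+f_{j+1}$.

Choose one of $v_j,v_j'$ for each $j$. The chosen vectors are linearly independent. Let $\ell$ be the linear form with value $1$ on them. For each $j$ we have $\ell(f_j)=1$ or $\ell(f_j)=(\ell(f_{j+1})-1)/2$. Hence all $\ell(f_j)$ lie in $[-1,1]$, and $\ell<1$ on the vectors which were not chosen. The $2^r$ choices therefore give facets of the convex hull. They form a sphere, so there are no other facets.

We obtain a Fano stack $X$ of Picard rank $r$ with primitive collections $\{v_j,v_j'\}$. No $v_j'$ is proportional to $v_j$, so $X$ is not a tower of bundles with weighted projective fibres. The determinant in Lemma \ref{lem:order} has rows $\pm(3f_j-f_{j+1})$, which gives $\rk K_0(X)=3^r-1$.

The classes $h_j$ of the divisors of the $v_j'$ form a basis of $\Pic X$, and the divisor of $v_j$ has class $2h_j-h_{j-1}$. In this basis let
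\[
\cL=\{0,1,2\}^r\setminus\{(2,\ldots,2)\}.
\]
Consider an active vector, with entries $p_j$ at $v_j$ and $q_j$ at $v_j'$, which is not $\geq0$. The $j$-th coordinate of its class is $2p_j+q_j-p_{j+1}$. If the $j$-th pair is negative and the next one is not, this coordinate is at most $-3$. If all pairs are negative, the coordinates sum to at most $-2r$. Neither is possible for a difference of two elements of $\cL$. So $\cL$ is strong exceptional, and it is full by Theorem \ref{thm:splitting}.
\end{example}

\subsection{Projective bundles}

\begin{theorem}\label{thm:bundles}
Let $Y$ be a toric stack with property \textup{(F)}, and let $E$ be a nonzero direct sum of line bundles on $Y$. Then $X=\PP_Y(E)$ has property \textup{(F)}.
\end{theorem}

\begin{proof}
Let $P$ index the summands of $E$; we may assume $\abs{P}\geq2$. Let $\Delta'$ be the complex of $Y$, and write $\Pic Y=\ZZ^{V'}/M'$. Then $X$ is a toric stack with complex $\partial P*\Delta'$, and
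\[
\rk K_0(X)=\abs{P}\cdot\rk K_0(Y).
\]
The bundle $\cO_X(u,a')$ has degree $\deg u=\sum_iu_i$ on the fibres. The map $a'\mapsto\cO_X(0,a')$ identifies $\Pic Y$ with the group of line bundles of fibre degree zero.

Let $\cL$ be a strong exceptional collection of line bundles of maximal length on $X$, and let $T$ be its preimage. By the previous paragraph, $B_u$ is invariant under $M'$, and $B_u/M'$ is in bijection with the members of $\cL$ of fibre degree $\deg u$. We have $\deg e_P=\abs{P}$, and the union defining $T_u$ is disjoint. So $T_u/M'$ is in bijection with the members of $\cL$ whose fibre degree is congruent to $\deg u$ modulo $\abs{P}$.

By Lemmas \ref{lem:slices} and \ref{lem:translation}(b), $T_u/M'$ is a strong exceptional collection on $Y$. Each of the $\abs{P}$ congruence classes thus contains at most $\rk K_0(Y)$ members of $\cL$. Since $\cL$ has maximal length, each contains exactly this many. Property (F) for $Y$ shows that every $T_u/M'$ is full, so every slice generates by Lemma \ref{lem:translation}(c). Now $T$ generates by Proposition \ref{prop:step}, and $\cL$ is full.
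\end{proof}

\begin{corollary}\label{cor:delPezzo}
Every iterated projectivization of sums of line bundles over a smooth toric del Pezzo surface has property \textup{(F)}.
\end{corollary}

\begin{proof}
On a del Pezzo surface $K_0$ is torsion-free, so the orthogonal complement of an exceptional collection of maximal length is an admissible subcategory with zero Grothendieck group. Such a subcategory is zero by \cite{Pir}. Hence the surface has property (F), and we apply Theorem \ref{thm:bundles} repeatedly.
\end{proof}

Over the del Pezzo surfaces of degree $6$ and $7$, this gives examples of arbitrarily large Picard rank whose fans are not splitting.

\section{Summary and concluding remarks}\label{sec:summary}

\subsection{Comparison with Nakayama algebras}
Theorem \ref{thm:A} has the same shape as Theorems A and C of \cite{RV} taken together: a count, a combinatorial description and generation are equivalent. Systems of representatives take the place of well-configured pairs, and Koszul complexes take the place of truncated projective resolutions. In \cite{RV} a reducing set is found for each type in a list of local configurations. We have no such list, and the nested decompositions of Lemma \ref{lem:nested} make one unnecessary.

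\subsection{Overlapping primitive collections}
Proposition \ref{prop:step} requires a primitive collection which is disjoint from all the others, since otherwise $U_\Delta$ has no factor $U_{\partial P}$. Our results therefore leave the Borisov--Wang conjecture open in general, and already for smooth varieties of Picard rank three with five primitive collections. For some of those varieties there is no exceptional collection of line bundles of maximal length at all \cite{Efi}.

\subsection{Collections which are not strong}
The proof of Proposition \ref{prop:count} adapts to all exceptional collections of line bundles, but Lemma \ref{lem:orthogonal} does not. For example,
\[
\cO,\quad \cO(3,1),\quad \cO(4,1),\quad \cO(1,2)
\]
is an exceptional collection on $\PP^1\times\PP^1$ with $\Ext^1(\cO(3,1),\cO(1,2))\neq0$. Taking levels in the first factor gives $\cA_0=\thick(\cO)$ and $\cA_1=\thick(\cO(2))$, which are not nested. This particular collection is full by \cite{AW}. We do not know whether every exceptional collection of $2^r$ line bundles on $(\PP^1)^r$ is full when $r\geq4$.

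\end{document}
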